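\documentclass[onecolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bs{B_s^0}
\def\bsbar{\bar B_s^0}
\def\dgs{\Delta\Gamma_s}
\def\dms{\Delta M_s}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\begin{document}

\title{$B_s\to D_sK$ as a Test of CPT in the Presence of Decoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tagged $B_s\to D_s^\pm K^\mp$ rates have been proposed as a way to separate CPT violation in mixing from CPT conserving new physics. The proposal assumes an isolated meson, and we show that decoherence which respects CPT can produce a false signal. We then give a test that holds for every completely positive, time-independent Markovian evolution, with no expansion in small parameters and no input on the decay amplitudes. An observable $Z$, built from a single channel, equals the CPT violating parameter $z$ if the meson is isolated. With decoherence, CPT invariance implies $|Z|^2\le\kappa\dgs/[\dms^2+(\kappa+\dgs/2)^2]$, where $\kappa$ is the excess damping of the oscillation in the same data. This bound is the best possible. We also show that $D_s^\pm\pi^\mp$, $D_s^\pm K^\mp$ and one further two-body channel determine $z$ exactly, up to the usual discrete ambiguity, for arbitrary Markovian decoherence and uncalibrated flavor tags. The further channel cannot be omitted.
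\end{abstract}

\maketitle

\section{Introduction}

CPT invariance follows from the basic principles of local quantum field theory, and no experiment has contradicted it. In $\bs$--$\bsbar$ mixing its violation is measured by a complex parameter $z$, proportional to the difference of the diagonal entries of the effective Hamiltonian. The most precise determination is that of LHCb, from the flavor-specific decay $\bs\to D_s^-\pi^+$ \cite{lhcb26}:
\be
\re z=0.018\pm0.016\pm0.003\,,\qquad \im z=0.003\pm0.004\pm0.002\,.
\label{lhcb}
\ee

If a nonzero value is ever found, one will have to show that no CPT conserving new physics (NP) can account for it. Kundu, Nandi, Patra and Soni \cite{knps}, building on \cite{knp}, took up this question for $B_s\to D_s^\pm K^\mp$. They found four coefficients in the tagged and untagged rates that vanish when CPT is conserved. They also gave first-order formulas for the CPT violating parameter in which hadronic quantities cancel. Three things keep such a test from being conclusive.
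\begin{itemize}
\item
The four coefficients vanish only if $|q/p|=1$ and the two flavors are equally normalized. CPT conserving NP can spoil the first condition, and a production asymmetry the second.
\item
The meson is assumed to be isolated. A fluctuating background adds decoherence to its evolution, and can do so without violating CPT. Extra damping of $B$ oscillations is already being fitted to data \cite{alok}.
\item
Existing treatments of decoherence in $B$ decays are perturbative and concentrate on channels whose amplitude ratios are approximately known. For $D_sK$ these ratios are unknown and may contain NP.
\end{itemize}

Only the first point has received a general treatment. Rates that are exact in $z$ and $q/p$ are given in \cite{babar}. Karan, Nayak, Sinha and London \cite{karan} separated T violation from CPT violation at first order, allowing for direct CP violation. Other confounding effects for isolated mesons were studied in \cite{lavoura}, and experimental strategies in \cite{tilburg,lhcb16}. For kaons, dissipative and Hamiltonian CPT violation have been distinguished perturbatively \cite{ehns,huet,elmn}. The work closest to ours is that of Benatti, Floreanini and Romano \cite{bfr}, who treated $B$ mesons with a six-parameter completely positive dissipator and stated what CPT invariance means for it. We use their definition. Their rates are linear in the dissipative parameters, and products of these parameters with CP or CPT violating quantities are dropped.

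In this paper we remove all three restrictions. We allow the most general completely positive generator, with nine dissipative parameters, and arbitrary decay amplitudes, which may themselves violate CP and CPT. There are three results, and all are exact.
\begin{enumerate}
\item[(i)] The apparent CPT violation that a CPT invariant evolution can produce in any one channel obeys the sharp bound (\ref{main}). Every quantity in the bound is measured in that channel.
\item[(ii)] For generic data we find the necessary and sufficient condition for the channel-independent part of the rates to come from such an evolution.
\item[(iii)] Five channels determine $z$ itself, whether or not the decoherence respects CPT. Four of them are not enough.
\end{enumerate}

Section II sets up the formalism and defines the observable. Section III derives (i) and (ii), and Section IV derives (iii). Our conclusions are in Section V.

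\section{Mixing and Decay with Decoherence}

\subsection{$\bs$--$\bsbar$ mixing in an open system}

Let $\rho$ be the density matrix in the basis $(\bs,\bsbar)$. A continuous semigroup of completely positive maps on $2\times2$ matrices has a generator of the form \cite{gks,lindblad,ce}
\be
\dot\rho=-i\left(H\rho-\rho H^\dagger\right)+\sum_{i,j=1}^3C_{ij}\,\sigma_i\rho\,\sigma_j\,,\qquad C=C^\dagger\ge0\,.
\label{master}
\ee
The anticommutator of the usual Lindblad form is included in $H$. For real $C$, which is the case of \cite{bfr}, this adds only a multiple of the unit matrix to $H$. An isolated meson has $C=0$. The total decay matrix $i(H-H^\dagger)-\sum C_{ij}\sigma_j\sigma_i$ must be nonnegative. We do not need this to derive our constraints, but we check it for our examples.

Let $\Lambda_{H,L}$ be the eigenvalues of $H$, with $\re(\Lambda_H-\Lambda_L)>0$. The parameter $z$ of \cite{lhcb26} and the parameter $\delta$ of \cite{knps} are
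\be
z=\frac{H_{11}-H_{22}}{\Lambda_H-\Lambda_L}\,,\qquad
\delta=\frac{H_{22}-H_{11}}{\sqrt{H_{12}H_{21}}}=-\frac{2z}{\sqrt{1-z^2}}\,.
\ee

Write $\rho=\frac12(\rho_0+\vec\rho\cdot\vec\sigma)$ and $H=h_0+\frac12(\vec h+i\vec g)\cdot\vec\sigma$, with $\vec h$ and $\vec g$ real. Then Eq.~(\ref{master}) reads $\dot\rho_\mu=\sum_\nu L_{\mu\nu}\rho_\nu$. For $(ijk)$ a cyclic permutation of $(123)$, the real matrix $L$ has the entries
\be
\begin{aligned}
L_{00}&=2\,\im h_0+{\rm Tr}\,C\,, & L_{kk}&=2\,\im h_0+2C_{kk}-{\rm Tr}\,C\,,\\
L_{0k}&=g_k+2\,\im C_{ij}\,, & L_{k0}&=g_k-2\,\im C_{ij}\,,\\
L_{ij}&=-h_k+2\,\re C_{ij}\,, & L_{ji}&=h_k+2\,\re C_{ij}\,.
\end{aligned}
\label{dict}
\ee
Every real $4\times4$ matrix determines $\im h_0$, $\vec h$, $\vec g$ and a Hermitian $C$ uniquely through these relations. In particular,
\be
4C_{kk}=L_{00}+L_{kk}-L_{ii}-L_{jj}\,.
\label{ckk}
\ee

The antiunitary CPT operator $\Theta$ exchanges $\bs$ and $\bsbar$, and acts on $\rho_\mu$ as $J={\rm diag}(1,1,1,-1)$. The evolution is CPT invariant if every transition $\psi\to\phi$ has the same probability as $\Theta\phi\to\Theta\psi$. This means \cite{bfr}
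\be
L^T=JLJ\,,\qquad\mbox{that is,}\qquad H_{11}=H_{22}\,,\quad C_{13}=C_{23}=0\,.
\label{cpt}
\ee
Five real dissipative parameters remain free.

We shall also use the rescalings
\be
\rho\to S\rho S^\dagger\,,\qquad S\ \mbox{diagonal and invertible}.
\label{gauge}
\ee
They replace $H$ by $SHS^{-1}$ and each $\sigma_i$ in Eq.~(\ref{master}) by the traceless matrix $S\sigma_iS^{-1}$. They therefore preserve $z$, the spectrum of $L$ and the condition $C\ge0$. Up to an overall factor, they act on $\rho_\mu$ as a boost in the $(0,3)$ plane and a rotation in the $(1,2)$ plane. Both leave $J$ invariant, so Eq.~(\ref{cpt}) is preserved as well.

\subsection{An exact observable in $B_s\to D_s^\pm K^\mp$}

A final state $f$ is described by the matrix $E=(A_f,\bar A_f)^\dagger(A_f,\bar A_f)$, where $A_f$ and $\bar A_f$ are the amplitudes from $\bs$ and $\bsbar$. An incoherent sum of final states gives a general $E\ge0$. We write $E=E_0+\vec E\cdot\vec\sigma$ and regard $E_\mu$ as a row vector. The rates for an initial $\bs$ ($+$) or $\bsbar$ ($-$) are
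\be
R_\pm(t)=E\,e^{Lt}\,(1,0,0,\pm1)^T\,.
\ee

As is observed for the $B_s$, let $L$ have two distinct real eigenvalues $-\Gamma_H$, $-\Gamma_L$ and a complex pair $-\Gamma_I\pm i\dms$, with $\dms>0$. Then
\be
R_\pm(t)=K_\pm^He^{-\Gamma_Ht}+K_\pm^Le^{-\Gamma_Lt}+2e^{-\Gamma_It}\,\re\!\left(K_\pm^Ie^{i\dms t}\right).
\label{rates}
\ee
We define
\be
\dgs=\Gamma_L-\Gamma_H>0\,,\qquad\Gamma_s=\tfrac12(\Gamma_H+\Gamma_L)\,,\qquad\kappa=\Gamma_I-\Gamma_s\,.
\ee
Equation (\ref{rates}) is the usual fit function with one more parameter, the excess damping $\kappa$.

Expand $E=\sum_n\beta_nw^n$ in left eigenvectors of $L$. Then $K^n_\pm=\beta_n(w_0^n\pm w_3^n)$, so the decay amplitudes cancel in the ratios
\be
\omega_n\equiv\frac{K^n_+}{K^n_-}=\frac{w^n_0+w^n_3}{w^n_0-w^n_3}\,,\qquad n=H,L,I\,.
\ee
Our observable is
\be
Z\equiv\frac{K_+^HK_-^I+K_-^HK_+^I}{K_+^HK_-^I-K_-^HK_+^I}=\frac{\omega_H+\omega_I}{\omega_H-\omega_I}\,.
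\label{Z}
\ee
It can be formed in any channel in which the $H$ and $I$ terms are present. This favors $D_sK$, to which both mass eigenstates decay at comparable rates.

The rescaling (\ref{gauge}) multiplies all $\omega_n$ by one positive factor, and so does a production asymmetry. Neither changes $Z$. A time resolution common to both flavors multiplies $K_+^n$ and $K_-^n$ by the same constant away from $t=0$, and also cancels. We assume that the time acceptance has been unfolded. Until Section IV we assume the same for mistags.

For an isolated meson $\kappa=0$, and the heavier state is the longer-lived one \cite{sign}. Take the eigenstates to be $|\bs\rangle+\eta_1|\bsbar\rangle$ and $|\bs\rangle-\eta_2|\bsbar\rangle$, with decay amplitudes $A_H$ and $A_L$. Up to a common factor, the amplitudes from an initial $\bs$ and $\bsbar$ are
\be
\eta_2A_He^{-i\Lambda_Ht}+\eta_1A_Le^{-i\Lambda_Lt}\,,\qquad A_He^{-i\Lambda_Ht}-A_Le^{-i\Lambda_Lt}\,.
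\ee
Hence $\omega_H=|\eta_2|^2$, $\omega_L=|\eta_1|^2$ and $\omega_I=-\eta_1\eta_2^*$. The eigenvalue equations give $H_{12}(\eta_1+\eta_2)=\Lambda_H-\Lambda_L$ and $H_{12}(\eta_2-\eta_1)=H_{11}-H_{22}$. Therefore
\be
Z=\frac{\eta_2-\eta_1}{\eta_2+\eta_1}=z\qquad(C=0)\,.
\label{closed}
\ee
This is an elementary consequence of the known exact rates \cite{babar}. It holds for any $|q/p|$ and any decay amplitudes. For comparison, the null conditions $P_1=Q_1=R_2=S_2=0$ of \cite{knps} say that $\omega_H=\omega_L=-\omega_I=1$. For $z=0$ the common value is in fact $|q/p|^2$.

Decoherence invalidates Eq.~(\ref{closed}). Suppose that $M_{12}$ has a real white-noise component along a fixed direction in the complex plane. Then $H_{11}=H_{22}$ at every instant, and averaging gives a real $C$ that satisfies Eq.~(\ref{cpt}). Take $\vec h$ and $\vec g$ along the first axis. Solving for $w^H$ and $w^I$ to first order in $C$ gives
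\be
Z\simeq-\frac{2C_{12}}{\dms-i\dgs/2}\,.
\ee
This is a CPT signal in a model with no CPT violation. We now find, without approximation, how large such a signal can be.

\section{CPT Conservation in Mixing}

We shall show that if $C\ge0$, Eq.~(\ref{cpt}) holds and $\dms\ge3\dgs$, then $\kappa\ge0$ and
\be
\boxed{\;|Z|^2\le\frac{\kappa\,\dgs}{\dms^2+(\kappa+\dgs/2)^2}\;}
\label{main}
\ee
We shall also show that the right-hand side cannot be lowered. For the $B_s$, the ratio $\dms/\dgs$ is about 200.

\subsection{A normal form for the generator}

First, $w^H$ can be chosen to be a nonnegative matrix. This is the Perron--Frobenius property, and the argument is short. The map $E\to Ee^{Lt}$ preserves the closed cone $E_0\ge|\vec E|$. Take $E$ inside the cone with all $\beta_n\ne0$. If $\Gamma_I<\Gamma_H$, then $e^{\Gamma_It}Ee^{Lt}$ tends to opposite nonzero vectors along the even and odd multiples of $\pi/\dms$. The cone cannot contain both, so $\Gamma_I\ge\Gamma_H$. The time average of $e^{\Gamma_Ht}Ee^{Lt}$ then converges to $\beta_Hw^H$, which must lie in the cone.

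By Eq.~(\ref{cpt}), $L$ is self-adjoint for the bilinear form $\langle v,w\rangle=vJw^T$. Eigenvectors with different eigenvalues are thus orthogonal. The plane spanned by $w^H,w^L$ is orthogonal to the plane spanned by $\re w^I,\im w^I$, and the form is nondegenerate on each. Since $\langle w^I,w^{I*}\rangle=0$, the Gram matrix of $\re w^I,\im w^I$ is traceless, so the second plane has signature $(+,-)$. The form is therefore positive definite on the first plane.

On the first plane, choose a $J$-orthonormal basis $U,V$ that also diagonalizes the Minkowski form ${\rm diag}(1,-1,-1,-1)$. The plane contains $w^H$, so one basis vector, say $U$, has nonnegative Minkowski square. Split each vector into its $(0,3)$ part and its $(1,2)$ part. The two forms are the sum and the difference of
\[
v_\parallel\cdot w_\parallel=v_0w_0-v_3w_3\qquad\mbox{and}\qquad v_\perp\cdot w_\perp=v_1w_1+v_2w_2\,.
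\]
It follows that $U_\parallel\cdot V_\parallel=U_\perp\cdot V_\perp=0$ and $U_\parallel^2\ge1/2$.

We fix the sign of $U$ by $U_0>0$. A boost (\ref{gauge}) sets $U_3=0$, and then $V_0=0$. A rotation aligns $V_\perp\neq0$ with the first axis, and then $U_1=0$. We arrive at
\be
U=(a,0,b,0)\,,\quad V=(0,c,0,d)\,,\quad U'=(-b,0,a,0)\,,\quad V'=(0,d,0,c)\,,
\ee
with $a=\sqrt{1-b^2}$, $c=\sqrt{1+d^2}$ and $b^2\le1/2$. The vectors $U',V'$ span the second plane and have $J$-squares $+1$ and $-1$.

Put $\tilde L=L+\Gamma_s$. Self-adjointness and the given eigenvalues require
\be
\begin{aligned}
U\tilde L&=yU+y'V\,, & V\tilde L&=y'U-yV\,, & y^2+y'^2&=\dgs^2/4\,,\\
U'\tilde L&=(x-\kappa)U'+x'V'\,,\quad & V'\tilde L&=-x'U'-(x+\kappa)V'\,,\quad & x'^2-x^2&=\dms^2\,,
\end{aligned}
\label{normal}
\ee
for some real $x,x',y,y'$. Conversely, any such numbers, together with any $b^2<1$ and any $d$, define a CPT invariant $L$ with the given spectrum.

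Every row vector can be written as $v=\langle v,U\rangle U+\langle v,V\rangle V+\langle v,U'\rangle U'-\langle v,V'\rangle V'$. Equation (\ref{normal}) then gives
\be
\begin{aligned}
\tilde L_{00}&=a^2y+b^2(x-\kappa)\,,\quad & \tilde L_{22}&=b^2y+a^2(x-\kappa)\,,\\
\tilde L_{11}&=-c^2y+d^2(x+\kappa)\,,\quad & \tilde L_{33}&=d^2y-c^2(x+\kappa)\,,\\
\tilde L_{12}&=bc\,y'+ad\,x'\,, & \tilde L_{03}&=ad\,y'-bc\,x'\,,\\
\tilde L_{01}&=ac\,y'-bd\,x'\,, & \tilde L_{02}&=ab\,(y-x+\kappa)\,.
\end{aligned}
\label{entries}
\ee
Let us define
\be
N=2(1-b^2+d^2)\,,\qquad\tau=\frac{b^2+d^2}{1-b^2+d^2}\,,\qquad\Omega^2=\dms^2+\frac{\dgs^2}{4}\,.
\ee
From Eqs.~(\ref{dict}) and (\ref{ckk}), the nonzero entries of $C$ are
\be
\begin{aligned}
4C_{11}&=N[\kappa-\tau(y-x)]\,,\quad & 4C_{33}&=N[(y-x)-\tau\kappa]\,,\\
4C_{22}&=2(y+x)\,, & 2C_{12}&=(ad-ibc)(x'+iy')\,.
\end{aligned}
\ee
Using $a^2d^2+b^2c^2=N\tau/2$ and $x'^2+y'^2+y^2-x^2=\Omega^2$, we find
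\be
8\left(C_{11}C_{22}-|C_{12}|^2\right)=N\left[\kappa(y+x)-\tau\Omega^2\right].
\ee

Now suppose $C\ge0$. The condition $b^2\le1/2$ gives $\tau\le1$. If $\tau=1$, then $C_{11},C_{33}\ge0$ force $\kappa=y-x$. The determinant would then give $y^2-x^2\ge\Omega^2$, which is impossible because $y^2\le\dgs^2/4<\Omega^2$. So $\tau<1$, and $N(1-\tau^2)\kappa=4(C_{11}+\tau C_{33})\ge0$. Thus
\be
\kappa\ge0\,,\qquad|x|\le y\,,\qquad\kappa(y+x)\ge\tau\Omega^2\,,\qquad y-x\ge\tau\kappa\,.
\label{cone}
\ee
These conditions are also sufficient for $C\ge0$. Only $C_{11}\ge0$ needs checking. It follows from the determinant if $y+x>0$, and from $\tau=0$ if $y+x=0$.

The first condition is the analog, for a decaying system, of the known relation $T_2\le2T_1$ between the relaxation times of a qubit \cite{gks,kimura}. The others constrain the eigenvectors, which is what a CPT test needs.

\subsection{The largest false signal}

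Since $y\ge0$, we may write
\be
y=\frac{\dgs}{2}\,\frac{1-u^2}{1+u^2}\,,\qquad y'=\dgs\,\frac{u}{1+u^2}\,,\qquad|u|\le1\,.
\ee
Multiply the last inequality of (\ref{cone}) by $\kappa$ and add it to the third. The unknown $x$ drops out, leaving
\be
\tau\le\epsilon\,\frac{1-u^2}{1+u^2}\,,\qquad\epsilon\equiv\frac{\kappa\dgs}{\Omega^2+\kappa^2}\le\frac{\dgs}{2\dms}\le\frac16\,.
\label{tau}
\ee

It remains to relate $\tau$ to $Z$. The left eigenvectors of Eq.~(\ref{normal}) are
\be
w^H=U+uV\,,\qquad w^L=V-uU\,,\qquad w^I=U'+\zeta V'\,,\qquad\zeta=\frac{x-i\dms}{x'}\,,
\label{vectors}
\ee
where $|\zeta|=1$. With $r=d/a$ and $s=b/c$ they give
\be
Z=\frac{ur+s\zeta^*}{1+urs\,\zeta^*}\,,\qquad
\tau=\frac1{1-s^2}-\frac1{1+r^2}=\frac{r^2+s^2}{(1+r^2)(1-s^2)}\,.
\label{Ztau}
\ee
The second formula implies $r^2+s^2\le\tau(1+r^2+s^2)$. By Eq.~(\ref{tau}), therefore, $r^2+s^2\le1/5$. The first formula implies
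\be
\frac{|Z|^2}{1-|Z|^2}=\frac{|ur+s\zeta^*|^2}{(1-u^2r^2)(1-s^2)}\le\frac{(|ur|+|s|)^2}{(1-u^2r^2)(1-s^2)}\,.
\label{tri}
\ee

We claim that $(1-u^2)/(1+u^2)$ times the last expression is at most $\tau$. After clearing denominators, the claim is that
\begin{align}
D&\equiv(r^2+s^2)(1+u^2)(1-u^2r^2)-(|ur|+|s|)^2(1-u^2)(1+r^2)\nonumber\\
&=2u^2s^2+r^2\left[(1+u^4)(1-s^2)-2u^2r^2\right]-2|urs|(1-u^2)(1+r^2)
\end{align}
is nonnegative. The square bracket is at least $(1+u^4)(1-r^2-s^2)\ge\frac45(1-u^2)^2$, and $1+r^2\le\frac65$. With $X=|us|$ and $Y=(1-u^2)|r|$ we get
\be
D\ge2X^2-\tfrac{12}5XY+\tfrac45Y^2=2\left(X-\tfrac35Y\right)^2+\tfrac2{25}Y^2\ge0\,.
\ee

For $|u|<1$, Eqs.~(\ref{tau}) and (\ref{tri}) now give $|Z|^2/(1-|Z|^2)\le\epsilon$. For $|u|=1$ we have $\tau=0$, so $r=s=0$ and $Z=0$. In both cases $|Z|^2\le\epsilon/(1+\epsilon)$, which is Eq.~(\ref{main}).

To see that the bound is sharp, fix the exponents, take any $u\in[0,1]$, and set
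\be
\tau=\epsilon\,\frac{1-u^2}{1+u^2}\,,\qquad d=0\,,\qquad b^2=\frac{\tau}{1+\tau}\,,\qquad x=y-\tau\kappa\,.
\ee
All of (\ref{cone}) holds, with equality in its last two members, and $|Z|^2=\tau/(1+\tau)$. The bound is attained at $u=0$, where the $L$ term disappears from the rates. Every smaller value of $|Z|$ is attained with $u>0$, where all the terms of Eq.~(\ref{rates}) are present for a generic final state.

For these generators Eq.~(\ref{entries}) gives $\tilde L_{00}\le\dgs/2$, $|\tilde L_{01}|\le\dgs/2$ and $\tilde L_{02}^2+\tilde L_{03}^2\le\tau(\kappa^2+\Omega^2)\le\kappa\dgs$. The total decay matrix is $-(L_{00}+\sum_kL_{0k}\sigma_k)$. It is therefore nonnegative whenever $\Gamma_s\ge\dgs+\sqrt{\kappa\dgs}$. For the $B_s$ this covers all $\kappa$ up to about $4~{\rm ps}^{-1}$.

With $\dms\simeq17.8~{\rm ps}^{-1}$ and $\dgs\simeq0.08~{\rm ps}^{-1}$ \cite{hflav}, CPT invariance requires
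\be
|Z|\lesssim1.6\times10^{-3}\left(\frac{\kappa}{0.01~{\rm ps}^{-1}}\right)^{1/2},
\ee
and $|Z|<0.05$ whatever $\kappa$ may be. A signal $|Z|=0.005$, of the size of the error on $\im z$ in Eq.~(\ref{lhcb}), would be conclusive once $\kappa$ is known to be below about $0.1~{\rm ps}^{-1}$. With ideal data nothing is lost by allowing for decoherence. An isolated meson has $\kappa=0$ and $Z=z$, so it violates Eq.~(\ref{main}) for every $z\ne0$.

\subsection{The complete set of constraints}

Equation (\ref{main}) does not use $\omega_L$. Suppose that all three ratios are measured, finite and generic, by which we mean $\omega_H\ne\pm\omega_L$ and $\im\omega_I\ne0$. For $\chi>0$ define
\be
\begin{gathered}
x=\dms\,\frac{1-\chi^2|\omega_I|^2}{2\chi\,\im\omega_I}\,,\qquad
y=\frac{\dgs}2\,\frac{1-\chi^2\omega_H\omega_L}{\chi(\omega_H-\omega_L)}\,,\\
\tau=-\frac{1+\chi^2|\omega_I|^2}{4\chi\,\re\omega_I}-\frac{1+\chi^2\omega_H\omega_L}{2\chi(\omega_H+\omega_L)}\,.
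\end{gathered}
\label{chi}
\ee
\emph{A CPT invariant generator with $C\ge0$ has the measured exponents and ratios if and only if $\re\omega_I<0$ and, for some $\chi>0$, the conditions (\ref{cone}) hold with $y<\dgs/2$.} After multiplication by $\chi$ the conditions (\ref{cone}) are linear in $\chi^2$, and the last condition is quadratic in $\chi$. The test thus reduces to intersecting explicit intervals.

For necessity, let $\chi$ be the factor by which the ratios change on passing to the normal form. Put
\be
r_{H,L}=\frac{\chi\omega_{H,L}-1}{\chi\omega_{H,L}+1}\,,\qquad s_I=\frac{\chi\omega_I+1}{\chi\omega_I-1}\,.
\ee
By Eq.~(\ref{vectors}), the genericity conditions exclude $u=0$, $r=0$ and $s=0$, and we have $r_H=ur$, $r_L=-r/u$ and $s_I=-s\zeta^*$. Hence
\be
x=\dms\frac{\re s_I}{\im s_I}\,,\qquad y=\frac\dgs2\,\frac{r_L+r_H}{r_L-r_H}\,,\qquad\tau=\frac1{1-|s_I|^2}-\frac1{1-r_Hr_L}\,,
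\ee
which is Eq.~(\ref{chi}). Also $u\ne0$ gives $y<\dgs/2$, and $|s_I|<1$ is equivalent to $\re\omega_I<0$.

For sufficiency, Eq.~(\ref{chi}) gives
\be
1\mp\frac{2y}{\dgs}=\pm\frac{(\chi\omega_H\mp1)(\chi\omega_L\pm1)}{\chi(\omega_H-\omega_L)}\,.
\ee
So $0\le y<\dgs/2$ implies that $r_H$ and $r_L$ are finite and nonzero, with $0<-r_H/r_L\le1$. Set
\[
u=\sqrt{-r_H/r_L}\,,\qquad r=r_H/u\,,\qquad s=|s_I|\,,\qquad\zeta^*=-s_I/s\,,\qquad x'=\dms/\im\zeta^*\,.
\]
Then $0<s<1$. The choice $b=s\sqrt{(1+r^2)/(1+r^2s^2)}<1$ and $d=r\sqrt{1-b^2}$ reproduces $r=d/a$ and $s=b/c$. Equation (\ref{normal}) now defines a CPT invariant generator with ratios $\chi\omega_n$, and it has $C\ge0$ by (\ref{cone}). A rescaling (\ref{gauge}) removes the factor $\chi$, which completes the proof.

This criterion concerns the exponents and ratios, which are common to all channels. It does not test the positivity of an individual $E$ or of the total decay matrix.

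\section{CPT Violation in Mixing}

A violation of Eq.~(\ref{main}) shows that Eq.~(\ref{cpt}) fails. The cause could be $z\ne0$, or it could be a nonzero $C_{13}$ or $C_{23}$, which an environment that is not itself CPT symmetric may produce. We now separate these possibilities. We reconstruct $L$ from derivatives of the rates, in the spirit of linear realization theory \cite{ho} and of self-consistent process tomography \cite{merkel}. Such a reconstruction leaves a freedom of basis. Here that freedom is fixed, as far as $z$ is concerned, by the fact that a single final state has $\det E=0$.

We use five channels. Two are the flavor-specific modes $D_s^-\pi^+$ and $D_s^+\pi^-$, for which we assume that wrong-sign amplitudes are absent. The other three, labeled $f=1,2,3$, are single final states with arbitrary amplitudes. They may be $D_s^+K^-$, $D_s^-K^+$ and a mode such as $K^+K^-$ or $D_s^+D_s^-$.

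The events are divided into two tag classes. We assume only that the two initial states are diagonal in flavor, linearly independent, and the same for all channels. Mistag rates, the production asymmetry and the overall efficiency of each channel are unknown.

Let $Y_f(t)$ be the row vector of the rates in the two tag classes. Let $F(t)$ be the $2\times2$ matrix formed by the rows of the two flavor-specific channels. By a rescaling (\ref{gauge}), which preserves both $z$ and $\det E=0$, we may take the decay matrices of these two channels to be ${\rm diag}(1,0)$ and ${\rm diag}(0,1)$. The columns of $F(0)$ are then the initial populations. The measured functions
\be
T(t)=F(t)F(0)^{-1}\,,\qquad W_f(t)=Y_f(t)F(0)^{-1}
\ee
are the rates for pure initial flavors in the rescaled basis. In particular, $Z$ can be computed from $W_f$ with no separate tag calibration.

Divide $L$ into $2\times2$ blocks that act on the populations $(\rho_{11},\rho_{22})$, labeled $p$, and on the coherences $(\rho_1,\rho_2)$, labeled $c$. For each channel let $e_f=(E_1,E_2)$. Below, all functions and derivatives are evaluated at $t=0$. They follow from the fitted parameters of Eq.~(\ref{rates}), so no events near $t=0$ are needed. Expanding $e^{Lt}$ to second order, we have $W_f=(E_{11},E_{22})$ and
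\be
\begin{aligned}
\dot T&=L_{pp}\,, & \dot W_f&=W_fL_{pp}+e_fL_{cp}\,,\\
\ddot T&=L_{pp}^2+L_{pc}L_{cp}\,,\quad & \ddot W_f&=W_f\ddot T+e_f\left(L_{cp}L_{pp}+L_{cc}L_{cp}\right).
\end{aligned}
\ee
The following two row vectors are therefore measurable:
\be
v_f\equiv\dot W_f-W_f\dot T=e_fL_{cp}\,,\qquad
\tilde v_f\equiv\ddot W_f-W_f\ddot T-v_f\dot T=e_fL_{cc}L_{cp}\,.
\ee

Suppose that $v_1,v_2,v_3$ are pairwise linearly independent, a condition that can be checked on the data. Then $L_{cp}$ is invertible. Put $G=(L_{cp}^TL_{cp})^{-1}$. The condition $\det E=0$ reads $|e_f|^2=E_{11}E_{22}$, that is,
\be
v_f\,G\,v_f^T=(W_f)_1(W_f)_2\,,\qquad f=1,2,3\,.
\label{gram}
\ee
A nonzero quadratic form in two variables cannot vanish in three different directions. These three linear equations therefore determine $G$.

In turn, $G$ determines $L_{cp}$ up to $L_{cp}\to OL_{cp}$, with $O$ orthogonal. For each choice the remaining unknowns follow:
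\be
L_{pp}=\dot T\,,\qquad L_{pc}=(\ddot T-\dot T^2)L_{cp}^{-1}\,,\qquad e_f=v_fL_{cp}^{-1}\,,\qquad e_fL_{cc}=\tilde v_fL_{cp}^{-1}\,.
\ee
The last relation, for $f=1,2$, fixes $L_{cc}$. The whole generator is thus known up to a rescaling (\ref{gauge}) and the reflection $\rho_2\to-\rho_2$. Equation (\ref{dict}) then gives $\vec h$, $\vec g$ and $C$, and
\be
z=\frac{h_3+ig_3}{\sqrt{(\vec h+i\vec g)\cdot(\vec h+i\vec g)}}\,.
\label{zexact}
\ee

The numerator has a closed form. We have $\dot T_{11}-\dot T_{22}=L_{03}+L_{30}=2g_3$. We also have $e_1L_{cc}e_2^T-e_2L_{cc}e_1^T=-2h_3\det(e_1;e_2)$, where $(e_1;e_2)$ is the matrix with rows $e_1$ and $e_2$. Hence
\be
\boxed{\;H_{11}-H_{22}=\pm\,\frac{\tilde v_2Gv_1^T-\tilde v_1Gv_2^T}{2\det(v_1;v_2)\sqrt{\det G}}+\frac i2\left(\dot T_{11}-\dot T_{22}\right)\;}
\label{hdiff}
\ee
where the sign is that of $\det L_{cp}$.

The reflection sends $H\to-H^*$ and $z\to-z^*$, and reverses the sign of $\im(\Lambda_H-\Lambda_L)$. This is the familiar discrete ambiguity of time-dependent $B_s$ analyses. It does not affect $\im z$ or $|\re z|$. It is removed by the input that the heavier eigenstate of $H$ is the longer-lived one.

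The independence condition has a simple meaning. The direction of $e_f$ is given by the phase of $A_f^*\bar A_f$, so the three phases must differ modulo $\pi$. For an isolated meson with $z=0$ one finds $\det L_{cp}=2\vec h\cdot\vec g=\dms\dgs$. The method therefore relies on the sizable width difference of the $B_s$. The phases of the two $D_sK$ modes differ by twice the strong phase, which is small \cite{dsk}. In practice, further channels would improve the conditioning of Eq.~(\ref{gram}).

The third channel cannot be dropped. Keep only $f=1,2$, and choose the phase convention so that $e_{1,2}\propto(\cos\theta,\pm\sin\theta)$. Take any CPT invariant generator with $\re C_{12}\ne0$ for which $C$ and the total decay matrix are positive definite. Make the change of variables
\be
\rho_i\to\rho_i/m_i\,,\qquad E_i\to m_iE_i\quad(i=1,2)\,,\qquad m_1^2\cos^2\theta+m_2^2\sin^2\theta=1\,.
\ee
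It leaves the initial states and all the rates unchanged. It also preserves $|e_1|$ and $|e_2|$, so both channels remain single final states. For $m_i$ close to 1, the new generator still has positive $C$ and a positive total decay matrix, by continuity. However, $L_{12}$ and $L_{21}$ are multiplied by $m_2/m_1$ and $m_1/m_2$, so that the new Hamiltonian has
\be
H_{11}-H_{22}=\left(\frac{m_1}{m_2}-\frac{m_2}{m_1}\right)\re C_{12}\,.
\ee
This is nonzero for $m_1\ne m_2$. A CPT conserving and a CPT violating Hamiltonian thus give identical rates in all four $D_s\pi$ and $D_sK$ channels.

The same example shows the limits of the flavor-specific test. The equality $T_{11}(t)=T_{22}(t)$ follows from Eq.~(\ref{cpt}) even with decoherence, but it does not imply $z=0$.

\section{Summary and Conclusions}

The test of \cite{knps} treats the $B_s$ as isolated, takes $|q/p|=1$, and is linear in the CPT violating parameter. We have replaced it by statements that are exact for all completely positive Markovian evolutions and all decay amplitudes.

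In a single channel such as $D_s^+K^-$, the ratio $Z$ equals $z$ when there is no decoherence. CPT conserving decoherence can make $Z$ nonzero, but only by also damping the oscillation. Equation (\ref{main}) is the optimal relation between the two effects, and Eqs.~(\ref{cone}) and (\ref{chi}) give all the constraints on generic exponents and ratios. We therefore suggest that CPT fits let the damping $\kappa$ float.

With $D_s\pi$, $D_sK$ and one more single final state, Eqs.~(\ref{zexact}) and (\ref{hdiff}) measure the CPT violation in the Hamiltonian for any amount of decoherence. They need no external calibration of the tags or of the production and detection asymmetries. Without the additional final state this is in general impossible.

We have assumed throughout that the generator is independent of time and the same for all events. For a momentum-dependent or sidereal $z$, the results apply to bins in which its variation is negligible. CPT violation in the decay amplitudes does not disturb our results, but we have not separated it from CPT conserving NP in the decay. We have also made no estimate of the experimental precision, which requires a detector study.

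\end{document}
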